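\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Pol}{{\mathcal P}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\HS}{\dot H^{k,p}}
\newcommand{\MS}{\dot M^{k,p}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Hardy-Sobolev spaces for all exponents]
{Pointwise inequalities and Hardy-Sobolev spaces for all exponents $0<p\le 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koskela and Saksman proved that for $n/(n+1)<p\le1$ the inequality
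$$|u(x)-u(y)|\le |x-y|(g(x)+g(y)),\qquad g\in L^p(\R^n),$$
characterizes the Hardy-Sobolev space $\dot H^{1,p}(\R^n)$, and asked about the remaining exponents. We show that for $p<n/(n+1)$ it characterizes the almost everywhere defined point values of the distributions in $\dot H^{1,p}$, and that the Haj\l asz space is the quotient of $\dot H^{1,p}$ by the closure of its finitely supported measures. For $p=n/(n+1)$ the two spaces differ on every open set and are not isomorphic. Adding one condition yields a characterization of $\dot H^{1,p}$ for every $p\in(0,1]$. All results are proved for derivatives of any order $k$, the critical exponent being $n/(n+k)$.
\end{abstract}

\maketitle

\section{Introduction}

When $p\le1$, the real Hardy space $H^p(\R^n)$ takes over the role that $L^p(\R^n)$ plays in harmonic analysis for $p>1$. The corresponding Sobolev space $\HS=\HS(\R^n)$ consists of the tempered distributions whose derivatives of order $k$ lie in $H^p$. Its nature changes at the exponent
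$$p_k:=\frac n{n+k}.$$
For $p\ge p_k$ its elements are locally integrable, while for $p<p_k$ it contains nonzero combinations of Dirac masses.

Haj\l asz \cite{Ha} described $W^{1,p}(\R^n)$, $p>1$, by an inequality for first differences. Its version of order $k$ reads
\begin{equation}\label{eq:H}
|\Delta_h^ku(x)|\le |h|^k\sum_{i=0}^kg(x+ih)\qquad\text{whenever } x,x+h,\dots,x+kh\notin E,
\end{equation}
where $E$ is a null set and $\Delta_h^ku(x)=\sum_{i=0}^k(-1)^{k-i}\binom ki u(x+ih)$. We write $\MS$ for the space of measurable functions $u$ that satisfy \eqref{eq:H} with some $g\in L^p$, and $\|u\|_{\MS}=\inf\|g\|_p$. Koskela and Saksman \cite[Theorem 1]{KS} proved that
\begin{equation}\label{eq:KS}
\dot H^{1,p}=\dot M^{1,p}\qquad\text{for } n/(n+1)<p\le1 .
\end{equation}
In the last remark of their Section 2 they asked whether this holds for $p=n/(n+1)$, and what should replace it for $p\le n/(n+1)$.

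Koskela, Yang and Zhou \cite{KYZ1}, \cite{KYZ2} extended \eqref{eq:KS} to Triebel-Lizorkin and Besov spaces of smoothness $s<1$, under the corresponding restriction $p>n/(n+s)$. In \cite{KYZ1} they also treated higher orders, by imposing the first order inequality on derivatives. Inequalities of the type \eqref{eq:H} with $k\ge2$ were studied by Triebel \cite{Tr3} and Bojarski \cite{Bo}, and Kurowski \cite{Ku} has recently given a multipoint characterization of $W^{k,p}$ for $p>1$. Earlier, Miyachi \cite{Mi1} had characterized $\HS$, $p>p_k$, by the maximal functions of DeVore and Sharpley \cite{DS}. None of these results identifies the two scales at or below the critical exponent.

Our main result determines the relation between $\HS$ and $\MS$ for every $p\in(0,1]$. Let $\Pol_m$ denote the polynomials of degree at most $m$. Fix $\psi\in C_0^\infty(B(0,1))$ with $\int\psi P=P(0)$ for all $P\in\Pol_{k-1}$; for $k=1$ this just means $\int\psi=1$. Put $\psi_t=t^{-n}\psi(\cdot/t)$ and define the \emph{point values} of a distribution $f$ by
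$$f^\flat(x):=\lim_{t\to0}f*\psi_t(x),$$
with $f^\flat(x)=0$ if there is no finite limit. For $f\in\HS$ the limit exists almost everywhere (Proposition \ref{pr:nec}).

\begin{theorem}\label{th:main}
Let $n,k\ge1$ and $0<p\le1$. If $p\ne p_k$, then a measurable function $u$ belongs to $\MS$ if and only if $u=f^\flat$ a.e.\ for some $f\in\HS$, and
\begin{equation}\label{eq:quot}
\|u\|_{\MS}\sim\inf\{\|f\|_{\HS}: f^\flat=u \text{ a.e.}\}.
\end{equation}
For $p=p_k$ this is false. More precisely:

{\bf (i)} If $p>p_k$, then $\HS=\MS\subset L^1_{loc}$, with equivalent quasinorms.

{\bf (ii)} If $p<p_k$, then every $f\in\HS$ satisfies
\begin{equation}\label{eq:dist}
\|f^\flat\|_{\MS}\sim\inf_\mu\|f-\mu\|_{\HS},
\end{equation}
where $\mu$ runs over the finite linear combinations of Dirac masses.

{\bf (iii)} If $p=p_k$, then $\HS\subset\MS\subset L^1_{loc}$, but there is $u\in\MS$ that does not agree with an element of $\HS$ on any nonempty open set. Moreover, $\HS/\Pol_{k-1}$ and $\MS/\Pol_{k-1}$ are not isomorphic as topological vector spaces.
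\end{theorem}

For $k=1$, part (i) is \eqref{eq:KS}. For $k\ge2$ it is close to \cite{Mi1}, and we include it because it needs no separate argument. The new content is in the range $p\le p_k$. It is easy to see that the spaces are unequal there, since a bump function with nonzero integral is not in $\HS$. The theorem says that below $p_k$ the pointwise inequality still detects exactly the Hardy-Sobolev functions, whereas at $p_k$ the obstruction is present on every open set.

The model for the case $p<p_k$ is Aleksandrov's theorem \cite{Al} that on the circle $L^p=H^p+\overline{H^p}$ for $p<1$, together with his description of the intersection by Cauchy kernels. It may be regarded as the case $k=0$.

Theorem \ref{th:main} is proved in Section \ref{se:proof}. In Section \ref{se:all} we characterize the distributions in $\HS$ themselves, with no exceptional exponent: $f\in\HS$ if and only if, for some $g\in L^p$, the function $f^\flat$ satisfies \eqref{eq:H} and
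$$|f*\psi_t(x)-f^\flat(x)|\le t^kg(x)\qquad\text{for all } t>0,\ x\notin E.$$
In Section \ref{se:lines} we describe $\MS(\R^n)$ by Hardy-Sobolev regularity on lines, in the range $p>1/(k+1)$. This range does not depend on the dimension, and it contains $p_k$ when $n\ge2$.

\section{Preliminaries, atoms and proof of Theorem \ref{th:main}}\label{se:proof}

Throughout, $0<p\le 1$. Implicit constants may depend on $n,k,p$ and on fixed test functions. Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $\M$ is the uncentered Hardy-Littlewood maximal operator. We put $\M_\psi f=\sup_{t>0}|f*\psi_t|$ and
$$\|f\|_{H^p}=\|\M_\psi f\|_p,\qquad \|f\|^p_{\HS}=\sum_{|\alpha|=k}\|D^\alpha f\|_{H^p}^p\in[0,\infty],\qquad f\in\Sch'.$$
Any Schwartz function with integral one may replace $\psi$ here. The grand maximal function $\M_Nf(x)$ is the supremum of $|\langle f,\varphi\rangle|$ over all $t>0$ and $\varphi\in C_0^\infty(B(x,t))$ with $|D^\beta\varphi|\le t^{-n-|\beta|}$ for $|\beta|\le N$. We fix $N$ so large that $\|\M_Nf\|_p\sim\|f\|_{H^p}$, see \cite[Ch.~III]{St}, and write
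$$G_f:=\sum_{|\alpha|=k}\M_ND^\alpha f,\qquad\text{so that}\quad\|G_f\|_p\sim\|f\|_{\HS}.$$

The Banach envelope of a quasinormed space $X$ is its (separated) completion with respect to $\|x\|_c=\inf\sum\|x_i\|_X$, the infimum being over finite decompositions $x=\sum x_i$. We shall use three published results. The first two rest on the identification of $\HS/\Pol_{k-1}$ with $\dot F^k_{p,2}$, see \cite[Ch.~5]{Tr1}.

\begin{itemize}
\item[(A)] $C_0^\infty\cap\HS$ is dense in $\HS$. This follows from the smooth atomic decomposition \cite[Theorem 4.1]{FJ}.
\item[(B)] For $p<1$ the Banach envelope of $\HS/\Pol_{k-1}$ is isomorphic to $\ell^1$. Indeed, it is the Besov space $\dot B^{k+n-n/p}_{1,1}$, see \cite{MM}, which a wavelet basis identifies with $\ell^1$.
\item[(C)] (Whitney-Storozhenko inequality, see \cite[Ch.~12, \S5]{DL}.) If $0<r<1$ and $v\in L^r(0,1)$, then
$$\inf_{P\in\Pol_{k-1}}\int_0^1|v-P|^r\le C(k,r)\sup_{0<h\le1/k}\int_0^{1-kh}|\Delta_h^kv|^r .$$
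\end{itemize}

We let $g$ take the value $\infty$ on $E$, so that \eqref{eq:H} holds for all $x$ and all $h\ne0$. The set of such measurable $g\ge0$ is denoted by $\G(u)$. If \eqref{eq:H} is required only for $h$ parallel to a coordinate axis, we write $g\in\G_0(u)$. Finally, $\T$ is the space of polynomials of degree less than $k$ in each variable separately.

The first lemma and the first half of the next proposition follow \cite[Lemma 6 and Theorem 7]{KS}; compare also \cite{KYZ1}.

\begin{lemma}\label{le:test}
Let $\varphi\in C_0^\infty(B(0,R))$ annihilate $\Pol_{k-1}$. Then for all $f\in\Sch'$, $x\in\R^n$ and $t>0$,
$$|f*\varphi_t(x)|\le C_R\|\varphi\|_{C^N}\,t^kG_f(x).$$
\end{lemma}

\begin{proof}
Let $J=(-R,R)$, take $\eta_0\in C_0^\infty(J)$ with integral one, and put $\eta(x)=\prod_j\eta_0(x_j)$. For $\phi\in C_0^\infty(J^n)$ let $A_j\phi=\eta_0(x_j)\int\phi\,dx_j$. Let $T_j\phi$ be the compactly supported primitive, in the variable $x_j$, of $(1-A_j)A_{j-1}\cdots A_1\phi$. The operators $T_j$ preserve $C_0^\infty(J^n)$, are bounded in the $C^N$ norm, and satisfy $\phi=(\int\phi)\eta+\sum_jD_jT_j\phi$. Iterating this identity $k$ times gives
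$$\varphi=\sum_{|\beta|<k}c_\beta D^\beta\eta+\sum_{|\alpha|=k}D^\alpha\varphi_\alpha,\qquad\|\varphi_\alpha\|_{C^N}\le C_R\|\varphi\|_{C^N},$$
with $\varphi_\alpha\in C_0^\infty(J^n)$. Integration against monomials of increasing degree shows that all $c_\beta$ vanish. Hence $f*\varphi_t=t^k\sum_\alpha D^\alpha f*(\varphi_\alpha)_t$.
\end{proof}

\begin{proposition}\label{pr:nec}
Let $f\in\Sch'$. If $G_f(x)<\infty$, then the limit defining $f^\flat(x)$ exists and
\begin{equation}\label{eq:rate}
|f*\psi_t(x)-f^\flat(x)|\le Ct^kG_f(x),\qquad t>0.
\end{equation}
Moreover $CG_f\in\G(f^\flat)$, and so $\|f^\flat\|_{\MS}\lesssim\|f\|_{\HS}$.

If $p\ge p_k$ and $f\in\HS$, then $f=f^\flat\in L^1_{loc}$, and
\begin{equation}\label{eq:h1}
\sup_{j\ge0}|f*\eta_{2^{-j}}|\in L^1_{loc}\qquad\text{for every }\eta\in C_0^\infty(B(0,1)).
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{le:test} with $\varphi=\psi_{s/t}-\psi$ gives $|f*\psi_s(x)-f*\psi_t(x)|\lesssim t^kG_f(x)$ for $t/2\le s\le t$. Summing a geometric series, we obtain the limit and \eqref{eq:rate}. For $t=|h|$ we have $\Delta_h^k(f*\psi_t)=f*(\Delta^k_{h/t}\psi)_t$, and $\Delta^k_{h/t}\psi$ annihilates $\Pol_{k-1}$. Thus $|\Delta_h^k(f*\psi_t)(x)|\lesssim|h|^kG_f(x)$. Together with \eqref{eq:rate} at the points $x+ih$ this gives \eqref{eq:H}.

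Now let $p\ge p_k$ and $A=\|G_f\|_p<\infty$. Suppose that $\varphi\in C_0^\infty$ annihilates $\Pol_{k-1}$. Applying Lemma \ref{le:test} to the translates of $\varphi$, we get for $|y-x|\le t\le1$
$$|f*\varphi_t(y)|\lesssim t^k\inf_{B(y,2t)}G_f\lesssim\min\big(t^kG_f(x),\,t^{-n}A\big),$$
because $k-n/p\ge-n$. The sum of the right hand side over $t=2^{-j}$, $j\ge0$, is at most a constant times $S(x):=G_f(x)^{p_k}A^{1-p_k}$, which is locally integrable. The choice $\varphi=\psi_{1/2}-\psi$ yields
$$|f*\psi_{2^{-j}}(y)|\le|f*\psi(y)|+CS(x)\qquad\text{for }|y-x|\le2^{-j},\ j\ge0 .$$
Taking $y=x$, we see by dominated convergence that $f*\psi_{2^{-j}}\to f^\flat$ in $L^1_{loc}$. Hence $f=f^\flat$. The same estimate bounds $f*(\psi*\eta)_{2^{-j}}(x)$, and the choice $\varphi=\eta-\psi*\eta$ then gives \eqref{eq:h1}.
\end{proof}

For the converse we use atoms without cancellation.

\begin{definition}
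An \emph{atom} is a function $a\in W^{k,2}(\R^n)$ that vanishes outside a cube $Q$ and satisfies $\|D_j^ka\|_2\le|Q|^{1/2-1/p}$ for $j=1,\dots,n$.
\end{definition}

Write $\ell=\ell(Q)$. By Plancherel's theorem and the inequalities of Poincar\'e and H\"older,
\begin{equation}\label{eq:atom}
\ell^{-k}\|a\|_2+\sum_{|\alpha|=k}\|D^\alpha a\|_2\lesssim|Q|^{\frac12-\frac1p},\qquad\|a\|_p\lesssim\ell^k,\qquad\|a\|_1\lesssim\ell^{\,n+k-n/p}.
\end{equation}
If $\ell\le1$ or $p\le p_k$, we put $\pi_a=0$. Otherwise $\pi_a$ is the orthogonal projection of $a$ onto $\Pol_{k-1}$ in $L^2(B(0,1))$.

\begin{lemma}\label{le:sum}
Let $a_i$ be atoms and $\sum|\lambda_i|^p<\infty$. Then $w=\sum\lambda_i(a_i-\pi_{a_i})$ converges absolutely a.e., in $L^p_{loc}$ and in $\MS$, and $\|w\|_{\MS}^p\lesssim\sum|\lambda_i|^p$. If $p\ge p_k$, the series also converges in $L^1_{loc}$ and in $\Sch'$.
\end{lemma}

\begin{proof}
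Let $a$ be an atom. If $\ell\le1$, then $\|a\|_p\lesssim1$, and also $\|a\|_1\lesssim1$ when $p\ge p_k$. If $\ell>1$ and $p\le p_k$, then $\|a\|_1\lesssim1$. If $\ell>1$ and $p>p_k$, the derivatives of order $k$ have $L^2$ norm $\lesssim1$. Poincar\'e's inequality on $B(0,1)$ and on $B(0,R)$ then gives $\|a-\pi_a\|_{L^1(B(0,R))}\lesssim R^c$ for $R\ge1$, with $c=c(n,k)$. These bounds prove all the convergence claims except the one in $\MS$.

Since admissible functions $g$ can be added, it remains to show that $\|a\|_{\MS}\lesssim1$. We claim that, up to a null set,
$$g=C(G_a+\ell^{-k}|a|)\chi_{(2k+1)Q}\in\G(a).$$
Only progressions $x,\dots,x+kh$ that meet $Q$ matter. If $|h|\le\ell$, such a progression lies in $(2k+1)Q$, and Proposition \ref{pr:nec} applies. If $|h|>\ell$, the term $\ell^{-k}|a|$ suffices. As $G_a\lesssim\sum_{|\alpha|=k}\M D^\alpha a$, the maximal theorem in $L^2$ and \eqref{eq:atom} give $\|g\|_p\lesssim1$.
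\end{proof}

Functions in $\MS$ need not be locally integrable, so we measure oscillation with the exponent $r:=p/2$. Put
$$\osc(u,Q):=\inf_{P\in\T}\Big(\frac1{|Q|}\int_Q|u-P|^r\Big)^{1/r}.$$
Since $\T$ has finite dimension, the infimum is attained, and for $P\in\T$
\begin{equation}\label{eq:poly}
\ell(Q)^{|\beta|}\sup_Q|D^\beta P|\lesssim\Big(\frac1{|Q|}\int_Q|P|^r\Big)^{1/r}.
\end{equation}
The supremum may also be taken over any fixed dilate of $Q$.

\begin{lemma}\label{le:osc}
If $g\in\G_0(u)\cap L^p$, then $\osc(u,Q)\lesssim\ell(Q)^k\big(|Q|^{-1}\int_Qg^r\big)^{1/r}$ for every cube $Q$. If $v$ is smooth near $Q$, then $\osc(v,Q)\lesssim\ell(Q)^k\max_j\sup_Q|D_j^kv|$.
\end{lemma}

\begin{proof}
We may assume that $Q=[0,1]^n$ and that $u$ is a Borel function. Let first $n=1$. Choose $K$ so that the set $\{y\in[0,k+1]:|u(y)|+g(y)>K\}$ has measure less than $1/k$. For each $x\in[0,1]$ there is then $h\in(0,1)$ such that $x+h,\dots,x+kh$ avoid this set, and \eqref{eq:H} gives $|u(x)|\le g(x)+(2^k+k)K$. Thus $u\in L^r(0,1)$, and the first claim follows from (C).

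Next fix $k$ disjoint closed subintervals of $[0,1]$ of positive length. Choose one node uniformly at random in each, and let $I$ be Lagrange interpolation at these nodes. On $[0,1]$, $|Iv|$ is at most a constant times the sum of $|v|$ over the nodes. Therefore
$${\mathbb E}\int_0^1|Iv|^r\lesssim\int_0^1|v|^r,\qquad{\mathbb E}\int_0^1|v-Iv|^r\lesssim\inf_{P\in\Pol_{k-1}}\int_0^1|v-P|^r,$$
the second estimate following from the first applied to $v-P$. In dimension $n$, let $I_j$ be independent copies of $I$ acting in the variables $x_j$. Then $I_1\cdots I_nu\in\T$ and
$$u-I_1\cdots I_nu=\sum_{j=1}^nI_1\cdots I_{j-1}(u-I_ju).$$
Fubini's theorem and the case $n=1$ give ${\mathbb E}\int_Q|u-I_1\cdots I_nu|^r\lesssim\int_Qg^r$. The second claim follows from the same identity, estimated in the supremum norm.
\end{proof}

The next result is proved by the Calder\'on-Zygmund method. Related decompositions were obtained by Miyachi \cite{Mi2} for the spaces of DeVore and Sharpley, and by Badr and Dafni \cite{BD} for $M^{1,1}$ on manifolds. Here the hypothesis involves only the coordinate directions.

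\begin{theorem}\label{th:atoms}
Let $0<p\le1$, let $u$ be measurable, and let $g\in\G_0(u)\cap L^p$. Then there are atoms $a_i$, numbers $\lambda_i$ and $P\in\T$ such that
\begin{equation}\label{eq:dec}
u=P+\sum_i\lambda_i(a_i-\pi_{a_i})\quad\text{a.e.},\qquad\sum_i|\lambda_i|^p\lesssim\|g\|_p^p .
\end{equation}
If $u\in\MS$, then $P\in\Pol_{k-1}$.
\end{theorem}

\begin{proof}
For $m\in\Z$ consider the open set $\Omega_m=\{\M(g^r)>2^{mr}\}$. By the maximal theorem in $L^2$,
\begin{equation}\label{eq:levels}
\sum_m2^{mp}|\Omega_m|\lesssim\|g\|_p^p .
\end{equation}
By Lemma \ref{le:osc}, every cube $R$ with $d(R,\Omega_m^c)\lesssim\ell(R)$ satisfies
\begin{equation}\label{eq:good}
\osc(u,R)\lesssim2^m\ell(R)^k .
\end{equation}
Let ${\mathcal W}_m$ be a Whitney decomposition of $\Omega_m$, with $\diam Q\le d(Q,\Omega_m^c)\le4\diam Q$. The cubes $Q^*=\frac98Q$ have bounded overlap, and $d(\cdot,\Omega_m^c)\sim\ell(Q)$ on $Q^*$. Take a partition of unity $\theta_Q\in C_0^\infty(Q^*)$ on $\Omega_m$ with $|D^\beta\theta_Q|\lesssim\ell(Q)^{-|\beta|}$ for $|\beta|\le k$. Let $P_Q\in\T$ realize $\osc(u,Q^*)$, and define
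$$u_m:=u-\sum_{Q\in{\mathcal W}_m}\theta_Q(u-P_Q).$$

\emph{Step 1: $\osc(u_m,R)\lesssim2^m\ell(R)^k$ for every cube $R$.}
Suppose first that $d(R,\Omega_m^c)\le4\diam R$. Every $Q^*$ that meets $R$ then lies in a fixed dilate of $R$. Summing \eqref{eq:good} over these cubes gives
\begin{equation}\label{eq:close}
\Big(\frac1{|R|}\int_R|u-u_m|^r\Big)^{1/r}\lesssim2^m\ell(R)^k,
\end{equation}
and the claim follows from \eqref{eq:good} for $R$.

Otherwise $R\subset\Omega_m$, where $u_m=\sum\theta_QP_Q$ is smooth. If $Q^*$ meets $Q_0\in{\mathcal W}_m$, then $Q^*$ and $Q_0^*$ lie in a cube of comparable size to which \eqref{eq:good} applies. Comparing $P_Q$ and $P_{Q_0}$ with the best polynomial on that cube, we get from \eqref{eq:poly} that $|D^\beta(P_Q-P_{Q_0})|\lesssim2^m\ell(Q_0)^{k-|\beta|}$ on $Q_0$. Since $D_j^kP_{Q_0}=0$,
$$|D_j^ku_m|=\Big|\sum_QD_j^k\big(\theta_Q(P_Q-P_{Q_0})\big)\Big|\lesssim2^m\quad\text{on }Q_0 .$$
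The second part of Lemma \ref{le:osc} now gives the claim.

\emph{Step 2: $u_m\in L^\infty_{loc}$ and $\|D_j^ku_m\|_\infty\lesssim2^m$.}
Given a cube $R$ and $x\in R$, bisect repeatedly to get cubes $R=R_0\supset R_1\supset\cdots$ containing $x$. Let $P_i$ realize $\osc(u_m,R_i)$. By Step 1 and \eqref{eq:poly}, $|P_i(x)-P_{i+1}(x)|\lesssim2^m\ell(R_i)^k$. Also by \eqref{eq:poly}, $P_i(x)\to u_m(x)$ whenever $|R_i|^{-1}\int_{R_i}|u_m-u_m(x)|^r\to0$, which holds for a.e.\ $x$. Hence
\begin{equation}\label{eq:sup}
|u_m-P_0|\lesssim2^m\ell(R)^k\quad\text{a.e.\ on }R .
\end{equation}
As $\Delta^k_{te_j}$ annihilates $\T$, it follows that $\|t^{-k}\Delta^k_{te_j}u_m\|_\infty\lesssim2^m$. We let $t\to0$ in the sense of distributions.

\emph{Step 3: the atoms.}
The function $v_m=u_{m+1}-u_m$ vanishes outside $\Omega_m$, so $v_m=\sum_{Q\in{\mathcal W}_m}\theta_Qv_m$. For $Q\in{\mathcal W}_m$, the estimate \eqref{eq:close} applies to $R=2Q$ at both levels $m$ and $m+1$. So the $L^r$ mean of $v_m$ over $2Q$ is $\lesssim2^m\ell(Q)^k$. By \eqref{eq:sup} and \eqref{eq:poly}, the same bound holds for $|v_m|$ a.e.\ on $2Q$. Step 2 and the one-dimensional inequality for intermediate derivatives, applied to mollifications of $v_m$, give $|D_j^iv_m|\lesssim2^m\ell(Q)^{k-i}$ on $Q^*$ for $0\le i\le k$. Therefore
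\begin{equation}\label{eq:piece}
\|D_j^k(\theta_Qv_m)\|_\infty\lesssim2^m,\qquad j=1,\dots,n .
\end{equation}
By Plancherel's theorem $\theta_Qv_m\in W^{k,2}$, so this function is $C2^m|Q|^{1/p}$ times an atom. The bound for the coefficients follows from \eqref{eq:levels}.

\emph{Step 4: summation.}
Let $w$ be the sum that Lemma \ref{le:sum} associates with all these atoms, and let $w_m$ be the part coming from levels below $m$. Then $w_m\to0$ in $L^p_{loc}$ as $m\to-\infty$. Outside the null set $\bigcap_l\Omega_l$ we have $u-u_m=\sum_{l\ge m}v_l$. Since $\sum_{l\ge m}|\Omega_l|<\infty$, only finitely many atoms of levels $l\ge m$ have $\pi_a\ne0$. Thus $u-w$ differs from $u_m-w_m$ by an element of $\Pol_{k-1}$. Letting $m\to-\infty$ and using Step 1, we get $\osc(u-w,R)=0$ for all $R$. Hence $P:=u-w\in\T$.

If $u\in\MS$, then $P\in\MS$. For every $h$ the polynomial $\Delta_h^kP$ then lies in $L^p$, so it vanishes. This means that $P\in\Pol_{k-1}$.
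\end{proof}

Lemma \ref{le:osc} and the last paragraph also show that $\|u\|_{\MS}=0$ exactly when $u\in\Pol_{k-1}$.

For $p\le p_k$ an atom need not belong to $\HS$, because it lacks vanishing moments. For $p<p_k$ the moments can be cancelled by Dirac masses, which do not affect the point values.

\begin{lemma}\label{le:lift}
Let $a$ be an atom. If $p>p_k$, then $\|a\|_{\HS}\lesssim1$.

If $p<p_k$, define $q\in(p,1)$ by $1/q=1/p-k/n$, and fix an integer $L\ge0$ with $(n+k+L+1)p>n$. Then there is a finite combination $\mu$ of Dirac masses such that $\tilde a=a-\mu$ satisfies
$$\|\tilde a\|_{\HS}\lesssim1,\qquad\|\M_\psi\tilde a\|_q\lesssim1,\qquad|\langle\tilde a,\varphi\rangle|\lesssim\|\varphi\|_{C^{L+1}}\quad(\varphi\in\Sch).$$
\end{lemma}

\begin{proof}
Let $p<p_k$, and assume first that $Q$ is the unit cube centered at $0$. Fix a set $Z\subset Q$ of interpolation nodes for $\Pol_L$, with Lagrange basis $(l_z)_{z\in Z}$, and put
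$$\mu=\sum_{z\in Z}\Big(\int al_z\Big)\delta_z .$$
Then $\tilde a$ annihilates $\Pol_L$ and has total variation $\lesssim1$. For $|\alpha|\in\{0,k\}$ and all $x$,
\begin{equation}\label{eq:near}
\M_\psi D^\alpha\tilde a(x)\lesssim\M D^\alpha a(x)+\sum_{z\in Z}|x-z|^{-n-|\alpha|}.
\end{equation}
If $|x|\ge2\sqrt n$, then $D^\alpha\tilde a*\psi_t(x)=0$ unless $t\ge|x|/2$. Subtracting a Taylor polynomial of degree $L$ from the test function, we obtain
\begin{equation}\label{eq:far}
\M_\psi D^\alpha\tilde a(x)\lesssim|x|^{-n-|\alpha|-L-1},\qquad|x|\ge2\sqrt n .
\end{equation}
The first two estimates now follow from \eqref{eq:atom}, since $(n+k)p<n<(n+k+L+1)p$ and $nq<n<(n+L+1)q$.

A general atom arises from one on the unit cube by a translation and the scaling $a\mapsto\ell^{k-n/p}a(\cdot/\ell)$. These operations preserve both quasinorms just estimated. By Taylor's formula,
$$|\langle\tilde a,\varphi\rangle|\lesssim\ell^{\,n+k-n/p}\min(1,\ell^{L+1})\|\varphi\|_{C^{L+1}}\le\|\varphi\|_{C^{L+1}} .$$

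If $p>p_k$, we use \eqref{eq:near} and \eqref{eq:far} with $|\alpha|=k$, $Z=\emptyset$ and $L=-1$, and note that $(n+k)p>n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{pr:nec}, the map $f\mapsto f^\flat$ is bounded from $\HS$ to $\MS$, and it is the inclusion when $p\ge p_k$. Conversely, let $u\in\MS$ and $g\in\G(u)\cap L^p$, and decompose $u$ as in \eqref{eq:dec}, with $P\in\Pol_{k-1}$.

\smallskip
\emph{The case $p>p_k$.} The series converges in $L^1_{loc}$ and in $\Sch'$. Hence $\M_\psi D^\alpha u\le\sum|\lambda_i|\M_\psi D^\alpha a_i$ for $|\alpha|=k$, and Lemma \ref{le:lift} gives $\|u\|_{\HS}\lesssim\|g\|_p$. This proves (i) and \eqref{eq:quot}.

\smallskip
\emph{The case $p<p_k$.} Now $\pi_{a_i}=0$. By Lemma \ref{le:lift} the series
$$f:=P+\sum_i\lambda_i\tilde a_i$$
converges in $\Sch'$, and $\|f\|_{\HS}\lesssim\|g\|_p$. Since $p<q<1$, the function $\sum|\lambda_i|\M_\psi\tilde a_i$ belongs to $L^q$, so it is finite a.e. For a.e.\ $x$ we also have $\tilde a_i*\psi_t(x)\to a_i(x)$ for all $i$. Dominated convergence for series yields
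$$f*\psi_t(x)=P(x)+\sum_i\lambda_i\,\tilde a_i*\psi_t(x)\longrightarrow u(x)\qquad\text{as }t\to0.$$
Thus $f^\flat=u$ a.e., and \eqref{eq:quot} follows.

To prove \eqref{eq:dist}, put $\rho(v)=\inf_\mu\|v-\mu\|^p_{\HS}$ for $v\in\Sch'$. This functional is subadditive and $p$-homogeneous, and by Lemma \ref{le:lift} it is bounded on atoms. Since $(f-\mu)^\flat=f^\flat$ a.e., we have $\|f^\flat\|^p_{\MS}\lesssim\rho(f)$. The main point of the converse is that
\begin{equation}\label{eq:rho}
\rho(u)\lesssim\|u\|^p_{\MS}\qquad\text{for }u\in C_0^\infty .
\end{equation}

Let $u\ne0$ be supported in $B(0,R_0)$. Below, $C_u$ denotes constants that may depend on $u$ but not on $m$. If $g\in\G(u)$, then $\min(g,C_u)\in\G(u)$, as $u$ is smooth. A progression that meets $B(0,R_0)$ and leaves $B(0,R)$ has $k|h|\ge R-R_0$. Therefore
$$\min(g,C_u)\chi_{B(0,R)}+\Big(\frac{2k}{R-R_0}\Big)^k|u|\in\G(u)\qquad\text{for }R>R_0 .$$
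So we may choose $g\in\G(u)$ bounded, with compact support, and with $\|g\|_p\le2\|u\|_{\MS}$.

Run the proof of Theorem \ref{th:atoms} with this $g$. We have $\M(g^r)\le C_u(1+|x|)^{-n}$. Hence $u_m=u$ for large $m$, and for $m\le0$ both $\Omega_m$ and the support of $u_m$ lie in a cube of volume $C_u2^{-mr}$. By Step 2, $u_m$ is then a multiple of an atom, and
$$\rho(u_m)\le C_u2^{m(p-r)}\to0\qquad\text{as }m\to-\infty .$$
For fixed $l$, the series $v_l=\sum_Q\theta_Qv_l$ converges in $W^{k,2}$, by \eqref{eq:piece} and bounded overlap. Its tails are supported in a fixed cube, so they are small multiples of atoms. Consequently $\rho(v_l)\le\sum_Q\rho(\theta_Qv_l)\lesssim2^{lp}|\Omega_l|$. The sum $u=u_m+\sum_{l\ge m}v_l$ is finite, and \eqref{eq:rho} follows from \eqref{eq:levels}.

Given $f\in\HS$ and $\varepsilon>0$, use (A) to find $u\in C_0^\infty$ with $\|f-u\|^p_{\HS}<\varepsilon$. Then
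$$\rho(f)\le\varepsilon+\rho(u)\lesssim\varepsilon+\|u\|_{\MS}^p\lesssim\varepsilon+\|f^\flat\|^p_{\MS}.$$
This proves (ii).

\smallskip
\emph{The case $p=p_k$.} By \eqref{eq:atom}, atoms are bounded in $L^1$. Thus \eqref{eq:dec} shows that each class in $X=\MS/\Pol_{k-1}$ has a unique representative $u\in L^1(\R^n)$, and that $\|u\|_1\lesssim\|u\|_X$.

Fix $\eta\in C_0^\infty(B(0,1))$ with $\eta\ge0$ and $\eta=1$ on $B(0,1/2)$. Since $k-n/p=-n$, all the functions $\eta_\varepsilon(\cdot-x)$ are a fixed multiple of atoms. Let $(x_i)_{i\ge1}$ be dense in $\R^n$ and $\varepsilon_i=\exp(-4^i)$. By Lemma \ref{le:sum},
$$u:=\sum_i2^{-i}\eta_{\varepsilon_i}(\cdot-x_i)\in\MS .$$
Suppose that $u$ agrees with $f\in\HS$ on $B(z,10\delta)$, where $0<\delta\le1/8$. Let $x_i\in B(z,\delta)$ and $\varepsilon_i\le|x-x_i|\le\delta$. Choose $j\ge0$ with $4|x-x_i|\le2^{-j}<8|x-x_i|$. By positivity,
$$f*\eta_{2^{-j}}(x)=u*\eta_{2^{-j}}(x)\gtrsim2^{-i}|x-x_i|^{-n}.$$
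So the integral of $\sup_{j\ge0}|f*\eta_{2^{-j}}|$ over $B(z,2\delta)$ is $\gtrsim2^{-i}\log(\delta/\varepsilon_i)$ for infinitely many $i$. This contradicts \eqref{eq:h1}.

Finally we compute the Banach envelope of $X$. Clearly $\|u\|_1\lesssim\|u\|_c$. Let $\phi\in C_0^\infty$, and fix $\theta\in C_0^\infty$ with $\sum_{z\in\Z^n}\theta(\cdot-z)=1$. For $\nu\ge1$, each function $\phi\,\theta(\nu\cdot-z)$ is a multiple of an atom, and
\begin{equation}\label{eq:split}
\|\phi\,\theta(\nu\cdot-z)\|_{\MS}\lesssim\nu^{k-n/p}\big(|\phi(z/\nu)|+C_\phi/\nu\big).
\end{equation}
At most $C_\phi\nu^n$ of these functions are nonzero. Summing over $z$ and letting $\nu\to\infty$ gives $\|\phi\|_c\lesssim\|\phi\|_1$. By Theorem \ref{th:atoms}, Lemma \ref{le:sum} and mollification of atoms, $C_0^\infty$ is dense in $X$. Hence the envelope of $X$ is $L^1(\R^n)$. Isomorphic spaces have isomorphic envelopes, and $L^1(\R^n)$ is not isomorphic to $\ell^1$, since it lacks the Schur property. In view of (B), this proves (iii).
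\end{proof}

\begin{remark}
For $p<p_k$, the estimate \eqref{eq:split} gives $\|\phi\|_c=0$ for all $\phi\in C_0^\infty$. By density, $\MS$ has no nonzero continuous linear functional. The dual of $\HS/\Pol_{k-1}$ separates points. So these two spaces are again not isomorphic, and the distribution $f$ in \eqref{eq:quot} cannot be chosen by a bounded linear operator.
\end{remark}

\section{A characterization of $\HS$ for every exponent}\label{se:all}

For $p\le p_k$, the inequality \eqref{eq:H} for $f^\flat$ does not force $f$ to belong to $\HS$. What is missing is precisely the estimate \eqref{eq:rate}.

\begin{theorem}\label{th:all}
Let $n,k\ge1$ and $0<p\le1$. A distribution $f\in\Sch'$ lies in $\HS$ if and only if there are a nonnegative $g\in L^p$ and a null set $E$ such that $u=f^\flat$ satisfies \eqref{eq:H} and
\begin{equation}\label{eq:vert}
|f*\psi_t(x)-u(x)|\le t^kg(x)\qquad\text{for all }t>0,\ x\notin E .
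\end{equation}
The infimum of $\|g\|_p$ over such $g$ is comparable to $\|f\|_{\HS}$.
\end{theorem}

The proof uses the following form of an estimate of Str\"omberg and Torchinsky \cite[Ch.~V]{ST}; see also \cite{Ry}. We give their argument in the setting that we need. As before, $r=p/2$.

\begin{lemma}\label{le:ST}
Let $F\in\Sch'$, and let $\Psi\in C_0^\infty$ have integral one. Suppose that $0\le H\in L^p$ and
$$\frac1{|B(x,s)|}\int_{B(x,s)}|F*\Psi_t|^r\le H(x)^r\qquad\text{for all }x\in\R^n,\ 0<t\le s .$$
Then $\|F\|_{H^p}\le C_\Psi\|H\|_p$.
\end{lemma}

\begin{proof}
For $A>n/r$ put
$$F_j=F*\Psi_{2^{-j}},\qquad W_j(y)=2^{-jA}(1+|y|)^{-A}|F_j(y)|,\qquad S=\sup_{j\ge0}\|W_j\|_\infty .$$
Call $A$ admissible if $S$ is finite for $F$ and for each of its translates and dilates. As $F$ is tempered, all sufficiently large $A$ are admissible.

By \cite[III.1.3, Lemma 2]{St}, we have $\Psi=\sum_{j\ge0}\eta^{(j)}*\Psi_{2^{-j}}$, where each Schwartz seminorm of $\eta^{(j)}$ is $O(2^{-jM})$ for every $M$. Rescaling this identity gives, for $i\ge0$,
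$$|F_i(y)|\le C_A\sum_{j\ge i}2^{(i-j)A}2^{in}\int|F_j(z)|(1+|y-z|)^{-A}\,dz .$$
Let $A$ be admissible. Since $1+|z|\le(1+|y|)(1+|y-z|)$, we obtain
$$S\le C_A\sum_{j\ge0}2^{jn}\int W_j\le C_AS^{1-r}\sum_{j\ge0}2^{jn}\int W_j^r\le C_AS^{1-r}H(0)^r .$$
The last step uses the hypothesis on the balls $B(0,2^l)$, $l\ge0$, and $Ar>n$. Thus $S\le C_AH(0)$. By translation and dilation,
\begin{equation}\label{eq:nt}
|F*\Psi_t(y)|\le C_AH(x)\qquad\text{whenever }|x-y|\le t .
\end{equation}
So far $A$ depends on $F$. But integrating the $p$-th power of \eqref{eq:nt} over $x\in B(y,t)$ gives $\|F*\Psi_t\|_\infty\le C_At^{-n/p}\|H\|_p$. Hence $A=n/r+1$ is admissible, and \eqref{eq:nt} with this value proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
Necessity is contained in Proposition \ref{pr:nec}. For sufficiency, fix a unit vector $e$ and put
$$F=(e\cdot D)^kf,\qquad\Psi=\int_{[0,1]^k}\psi\big(\cdot+(s_1+\dots+s_k)e\big)\,ds .$$
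Then $\int\Psi=1$ and $F*\Psi_t=t^{-k}\Delta^k_{te}(f*\psi_t)$. By \eqref{eq:H} and \eqref{eq:vert},
$$|F*\Psi_t(y)|\le(1+2^k)\sum_{i=0}^kg(y+ite).$$
So Lemma \ref{le:ST} applies with $H=C(\M(g^r))^{1/r}$, and $\|F\|_{H^p}\lesssim\|g\|_p$. The polynomials $(e\cdot\xi)^k$ span the homogeneous polynomials of degree $k$. Hence each $D^\alpha$ with $|\alpha|=k$ is a linear combination of finitely many fixed operators $(e\cdot D)^k$, and the theorem follows.
\end{proof}

\section{Hardy-Sobolev regularity on lines}\label{se:lines}

Classical Sobolev functions can be described by their restrictions to lines parallel to the axes. Theorem \ref{th:atoms} gives such a description of $\MS$. For a measurable $u$ and $y\in e_j^\perp$ put $u_{j,y}(s)=u(y+se_j)$, and define
$$[u]^p:=\sum_{j=1}^n\int_{e_j^\perp}\|u_{j,y}\|^p_{\HS(\R)}\,dy .$$
The integrand is taken to be infinite unless $u_{j,y}$ is locally integrable and belongs to $\HS(\R)$.

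\begin{theorem}\label{th:lines}
Let $n\ge2$, $k\ge1$ and $1/(k+1)<p\le1$. Then every measurable $u$ on $\R^n$ satisfies
$$[u]\sim\inf_{P\in\T}\|u-P\|_{\MS(\R^n)} .$$
In particular, for $k=1$ and $1/2<p\le1$ we have $[u]\sim\|u\|_{\dot M^{1,p}(\R^n)}$.
\end{theorem}

\begin{proof}
Let $P\in\T$ and $g\in\G(u-P)\cap L^p$. On a line parallel to an axis, $P$ has degree less than $k$, so $g_{j,y}\in\G(u_{j,y})$. Theorem \ref{th:main}(i) in dimension one and Fubini's theorem give $[u]\lesssim\|g\|_p$.

Conversely, let $[u]<\infty$. Using the one-dimensional versions of $\psi$ and $G$, put $g_j(y+se_j)=G_{u_{j,y}}(s)$ if $u_{j,y}\in\HS(\R)$ and $u_{j,y}*\psi_{2^{-i}}(s)\to u_{j,y}(s)$ as $i\to\infty$. On the remaining null set put $g_j=\infty$. These functions are measurable, because the supremum defining $G$ may be restricted to a countable family of test functions. Moreover $\|g_j\|_p\lesssim[u]$. By Proposition \ref{pr:nec}, applied on each line, $C\sum_jg_j\in\G_0(u)$. Theorem \ref{th:atoms} and Lemma \ref{le:sum} now yield $P\in\T$ with $\|u-P\|_{\MS}\lesssim[u]$.
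\end{proof}

\begin{remark}
For $p>p_k$, Theorem \ref{th:lines} is a homogeneous form of the Fubini property of $F^k_{p,2}$, see \cite[Theorem 4.4]{Tr2}. For $1/(k+1)<p\le p_k$ it shows that Hardy-Sobolev regularity on lines describes $\MS$ rather than $\HS$. Together, Theorems \ref{th:main} and \ref{th:lines} express $\MS(\R^n)$ through Hardy-Sobolev spaces in all cases except $n=1$, $p=1/(k+1)$. In that case we have only the atomic description given by Theorem \ref{th:atoms} and Lemma \ref{le:sum}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} A. B. Aleksandrov: {\it Essays on non locally convex Hardy classes,} Complex analysis and spectral theory, 1--89. Springer Lecture Notes in Math. 864, 1981.

\bibitem{BD} N. Badr and G. Dafni: {\it An atomic decomposition of the Haj\l asz Sobolev space $M^1_1$ on manifolds,} J. Funct. Anal. 259 (2010), 1380--1420.

\bibitem{Bo} B. Bojarski: {\it Sobolev spaces and averaging I,} arXiv:1308.5171.

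\bibitem{DL} R. DeVore and G. G. Lorentz: {\it Constructive approximation.} Springer 1993.

\bibitem{DS} R. DeVore and R. C. Sharpley: {\it Maximal functions measuring smoothness.} Mem. Amer. Math. Soc. 47 (1984), no. 293.

\bibitem{FJ} M. Frazier and B. Jawerth: {\it A discrete transform and decompositions of distribution spaces,} J. Funct. Anal. 93 (1990), 34--170.

\bibitem{Ha} P. Haj\l asz: {\it Sobolev spaces on an arbitrary metric space,} Potential Anal. 5 (1996), 403--415.

\bibitem{KS} P. Koskela and E. Saksman: {\it Pointwise characterizations of Hardy-Sobolev functions,} Math. Res. Lett. 15 (2008), 727--744; arXiv:math/0611901.

\bibitem{KYZ1} P. Koskela, D. Yang, and Y. Zhou: {\it A characterization of Haj\l asz-Sobolev and Triebel-Lizorkin spaces via grand Littlewood-Paley functions,} J. Funct. Anal. 258 (2010), 2637--2661.

\bibitem{KYZ2} P. Koskela, D. Yang, and Y. Zhou: {\it Pointwise characterizations of Besov and Triebel-Lizorkin spaces and quasiconformal mappings,} Adv. Math. 226 (2011), 3579--3621.

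\bibitem{Ku} K. Kurowski: {\it Multipoint characterization of higher-order Sobolev spaces,} arXiv:2606.00897.

\bibitem{MM} O. Mendez and M. Mitrea: {\it The Banach envelopes of Besov and Triebel-Lizorkin spaces and applications to partial differential equations,} J. Fourier Anal. Appl. 6 (2000), 503--531.

\bibitem{Mi1} A. Miyachi: {\it Hardy-Sobolev spaces and maximal functions,} J. Math. Soc. Japan 42 (1990), 73--90.

\bibitem{Mi2} A. Miyachi: {\it Atomic decomposition for Sobolev spaces and for the $C_p^\alpha$ spaces on general domains,} Tsukuba J. Math. 21 (1997), 59--96.

\bibitem{Ry} V. S. Rychkov: {\it On a theorem of Bui, Paluszy\'nski, and Taibleson,} Proc. Steklov Inst. Math. 227 (1999), 280--292.

\bibitem{St} E. M. Stein: {\it Harmonic analysis.} Princeton University Press 1993.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky: {\it Weighted Hardy spaces.} Springer Lecture Notes in Math. 1381, 1989.

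\bibitem{Tr1} H. Triebel: {\it Theory of function spaces.} Birkh\"auser 1983.

\bibitem{Tr2} H. Triebel: {\it The structure of functions.} Birkh\"auser 2001.

\bibitem{Tr3} H. Triebel: {\it Sobolev-Besov spaces of measurable functions,} Studia Math. 201 (2010), 69--85.

\end{thebibliography}
\end{document}
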